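\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}[subsection]{Theorem}
\newtheorem{Def}[subsection]{Definition}
\newcommand{\pt}{\refstepcounter{subsection}\medbreak\noindent{\bf\thesubsection.\ }}
\newcommand{\zeropt}{\setcounter{subsection}{-1}\pt}
\newcommand{\subpt}{\refstepcounter{subsubsection}\medbreak\noindent{\bf\thesubsubsection.\ }}
\numberwithin{equation}{subsection}

\begin{document}
\title{Connection Matrices and Incompleteness of Graph Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that no graph parameter of finite connection rank distinguishes all finite graphs. This applies to every graph polynomial definable in monadic second order logic, and to the generic spin or vertex model with any fixed number of states. The result is deduced from a more precise one, valid over any field and with no assumption on rank: every linear relation between the rows of a connection matrix gives rise to two non-isomorphic graphs with equal rows. Examples of large girth and of large connectivity are obtained afterwards. For spin models with $q$ states a second construction gives examples with $O(q^2)$ vertices.
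\end{abstract}

\section{Definition of connection rank}

We begin by describing the problem and fixing the language in which it will be solved. A graph invariant is called {\em complete\/} if it takes different values on non-isomorphic graphs. None of the classical graph polynomials is complete, and one would like to know whether some other polynomial of the same kind could be (see \cite{Ma} for a survey of graph polynomials and of their distinguishing power).

Some restriction on the kind is needed, since a graph can always be encoded artificially. The characteristic, matching and Tutte polynomials, and many others, share the following feature. Their value on a graph glued from two pieces along a fixed number of vertices is a bilinear function of finitely many quantities attached to the pieces. This property is known as {\em finite connection rank\/} \cite{FLS}. Our problem is thus: {\em does there exist a complete invariant of finite connection rank?} It contains two more concrete questions. Is there a complete polynomial definable in monadic second order logic? Is there a number $q$ such that spin models with $q$ states separate all graphs, as all spin models taken together do (cf.\ \cite{HJ})?

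The answer to all three questions will be negative. Earlier counterexamples concern particular polynomials: the characteristic polynomial \cite{Sch}, the Tutte polynomial \cite{Tu,BPR}, the two-state Ising polynomial \cite{AM}, and several others \cite{MR}. We know of no earlier result covering arbitrary rank. Notice that a plain count does not decide the matter, for a polynomial in several variables has enough coefficients to store an adjacency matrix.

The idea of the proof is as follows. A multilinear form in $n$ arguments which is invariant under even permutations is invariant under odd permutations as well, provided the arguments are linearly dependent. On the other hand, there are graphs whose symmetries induce exactly the even permutations of $n$ chosen places. We attach $n$ linearly dependent pieces at these places, and then exchange two of them. This changes the graph but not the invariant.

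\pt (Labelled graphs.)
All graphs are finite and simple. For $k\geq1$, a {\em $k$-graph\/} is a graph in which $k$ distinct vertices carry the labels $1,\ldots,k$. Isomorphisms of $k$-graphs must preserve labels. A $1$-graph is also called a {\em rooted graph}. We say that a $k$-graph is {\em anchored\/} if each of its components contains a labelled vertex. Thus an anchored $1$-graph is a connected rooted graph.

The {\em product\/} $FH$ of two $k$-graphs is obtained from their disjoint union by identifying equally labelled vertices. Double edges are replaced by single ones. This convention is immaterial, because no double edges will arise in the products we use.

\begin{Def}
A {\em graph parameter\/} is an isomorphism invariant function $f$ from graphs to a field~$K$. Its {\em $k$-th connection matrix\/} $M_k(f)$ has rows indexed by isomorphism classes of anchored $k$-graphs $F$, columns indexed by isomorphism classes of all $k$-graphs $H$, and entries $f(FH)$, the labels of $FH$ being forgotten. We say that $f$ has {\em finite connection rank\/} if every $M_k(f)$ has finite rank over~$K$.
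\end{Def}

\subpt (Conventions.)
A parameter with values in an integral domain, such as a graph polynomial, is considered over the field of fractions. The characteristic of $K$ is arbitrary. Our $M_k(f)$ consists of some of the rows of the usual connection matrix, so it has finite rank whenever the latter does.

\begin{Def}
Two connected rooted graphs $G^+$ and $G^-$ are {\em $f$-twins\/} if they have the same number of vertices, are not isomorphic even after their roots are forgotten, and satisfy
\begin{equation}
f(G^+H)=f(G^-H)\quad\text{for every rooted graph $H$.}
\end{equation}
\end{Def}

Taking a single vertex for $H$, we see that a parameter which admits twins is not complete.

\pt (Comparison with known constructions.)
Turning over a symmetric part of a graph without changing an invariant is the principle of Tutte's rotors \cite{Tu}, whose symmetry group is cyclic. Exchanging pendant rooted subgraphs goes back to Schwenk \cite{Sch}. Our graph with alternating symmetry is a variant of the standard realisation of a permutation group by graph automorphisms \cite{Fr,Bo}. The observation that invariance under the alternating group forces full symmetry when there are too few values is familiar for Boolean functions (cf.\ \cite{CK}). Finally, Section~5 uses the parity gadget of Cai, F\"urer and Immerman \cite{CFI}.

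\section{Examples of linear relations}

\zeropt
Here we collect parameters for which the rows of $M_1(f)$ are linearly dependent. This is the only property of these parameters that will be needed to produce twins.

\pt\label{p:spin} (Spin models.)
Fix $q\geq1$ and indeterminates $x_s$ and $y_{st}=y_{ts}$, where $1\leq s,t\leq q$. The {\em generic spin model\/} with $q$ states is the polynomial
\begin{equation}\label{eq:spin}
Z_q(G)=\sum_{\varphi:V(G)\to\{1,\ldots,q\}}\ \prod_{v\in V(G)}x_{\varphi(v)}\prod_{uv\in E(G)}y_{\varphi(u)\varphi(v)}.
\end{equation}
It determines the weighted number of homomorphisms from $G$ to every weighted graph with at most $q$ vertices. If $G$ has $n\leq q$ vertices, then $Z_q(G)$ determines $G$: each monomial in the coefficient of $x_1\cdots x_n$ lists the edges of a copy of~$G$.

For a rooted graph $F$, let $Z_q(F;s)$ be the same sum restricted to those $\varphi$ which send the root to $s$, with the factor $x_s$ of the root omitted. Then
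\begin{equation}\label{eq:glue}
Z_q(FH)=\sum_s x_s\,Z_q(F;s)\,Z_q(H;s),
\end{equation}
so $M_1(Z_q)$ has rank at most~$q$.

\pt\label{p:vertex} (Vertex models.)
In the {\em generic vertex model\/} with $q$ states one sums over all colourings of the edges in $q$ colours. Each vertex contributes an indeterminate indexed by the multiset of colours around it. Suppose that the root of $F$ has degree one. Splitting the sum for $FH$ according to the colour of the edge of $F$ at the root, we express the row of $F$ as a linear combination of $q$ vectors which do not depend on~$F$. Hence the rows of any $q+1$ such rooted graphs, for example of paths rooted at an end, are linearly dependent.

\pt\label{p:msol} (Definable polynomials.)
The Finite Rank Theorem \cite{GKM,KM} states that a graph polynomial definable in monadic second order logic has finite connection rank over the field of rational functions in its variables. Quantification over sets of vertices and over sets of edges is allowed here, and so is modular counting. The Tutte, matching and independence polynomials are of this kind.

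\pt\label{p:several} (Several parameters at once.)
Let $f_1,\ldots,f_r$ be parameters of finite connection rank over $K$, and let $z_1,\ldots,z_r$ be new indeterminates. Then $f=\sum z_if_i$ has finite connection rank over $K(z_1,\ldots,z_r)$. Two graphs have the same value of $f$ if and only if they have the same value of each~$f_i$. So whatever we prove for one parameter of finite connection rank holds for finitely many simultaneously.

\pt\label{p:sym} (Symmetric functions.)
Linear relations also occur with infinitely many states. Fix $p\geq1$ and take as states all $p$-element sets $A$ of positive integers. In \eqref{eq:spin} use vertex weights $x_A$ and edge weights $y_{AB}=y_{|A\cap B|}$, where the $x_A$ and $y_0,\ldots,y_p$ are indeterminates. Denote the resulting formal power series by $X_p(G)$. The series $X_1$ is equivalent to Stanley's Tutte symmetric function \cite{St}, and specialises to the chromatic symmetric function. Putting $y_0=1$ and $y_1=\cdots=y_p=0$ in $X_p$ gives the Kneser chromatic function of \cite{MMNST}.

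\subpt\label{sp:upper} (Bound for the rank.)
Formula \eqref{eq:glue} remains valid for $X_p$. Let $F$ have $m$ vertices, and put $A_0=\{1,\ldots,p\}$. The series $X_p(F;A_0)$ is homogeneous of degree $m-1$ in the $x_A$, and is invariant under all permutations of the positive integers which fix $A_0$ pointwise. Every orbit of monomials of this degree contains a monomial involving only subsets of $\{1,\ldots,pm\}$. So there are at most $(pm)^{pm}$ orbits. For $p=1$ an orbit is given by the exponent of $x_{A_0}$ and a partition of the remaining degree, and there are only $2^{o(m)}$ of them.

A linear relation over $\mathbb Q(y_0,\ldots,y_p)$ between the series $X_p(F;A_0)$ implies the same relation between the $X_p(F;A)$ for every $A$, by permuting the variables. By \eqref{eq:glue} it then holds between the corresponding rows. Therefore the rows of $M_1(X_p)$ indexed by graphs with $m$ vertices have rank at most $(pm)^{pm}$, and at most $2^{o(m)}$ if $p=1$.

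\subpt\label{sp:lower} (Number of rows.)
There are at least $2^{\binom{m-1}2}/(m-1)!$ connected rooted graphs with $m$ vertices, as one sees by joining the root to all vertices of an arbitrary graph. There are at least $2^{m-2}$ rooted trees with $m\geq2$ vertices. Indeed, one can enlarge a rooted tree with at least two vertices either by a new root above the old one, or by a new leaf at the root. Both operations are injective, and their images are distinguished by the degree of the root.

Comparing with \ref{sp:upper} for large $m$, we conclude that the rows of $M_1(X_p)$ are linearly dependent for every $p$. For $p=1$ this is already true of the rows indexed by trees.

\section{Alternating frames and twins}

\zeropt
We now turn an arbitrary linear relation into a pair of twins. Throughout this section $f$ is a graph parameter such that the rows of $M_k(f)$ are linearly dependent for some $k\geq1$.

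\pt\label{p:rel} (Notations.)
Choose pairwise non-isomorphic anchored $k$-graphs $F_1,\ldots,F_n$ and scalars $c_1,\ldots,c_{n-1}\in K$ such that
\begin{equation}\label{eq:rel}
f(F_nH)=\sum_{i=1}^{n-1}c_i\,f(F_iH)\quad\text{for every $k$-graph $H$.}
\end{equation}
Adding terms with zero coefficients, we may assume $n\geq3$. Fix an even integer $\ell\geq2$, and an integer $N$ greater than the number of vertices of each $F_i$. In particular, $N\geq2$. Denote by $\mathfrak A_n$ the alternating group on $\{1,\ldots,n\}$. A {\em leaf\/} is a vertex of degree one, and the {\em length\/} of a path is its number of edges.

\pt\label{p:frame} (Construction of the frame.)
Start with a root $r$ and with $nk$ vertices $t(i,a)$, where $1\leq i\leq n$ and $1\leq a\leq k$. We call the latter {\em terminals}. Number the pairs $(j,a)$ from $1$ to $nk$ in lexicographic order. For each $g\in\mathfrak A_n$ add the following paths:
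\begin{enumerate}
\item[1)] a path of length $(nk+1)\ell$ from $r$ to a new leaf, called the {\em spine\/} of~$g$;
\item[2)] for each $s=1,\ldots,nk$, a path of length $2\ell$, called a {\em leg}. It joins the vertex reached after $s\ell$ steps along this spine to the terminal $t(g(j),a)$, where $(j,a)$ is the $s$-th pair.
\end{enumerate}
The inner vertices of each added path are new. Finally, attach $N$ new leaves to~$r$. The resulting rooted graph $X$ will be called the {\em frame}.

The frame is connected, and no two terminals are adjacent in it. Apart from the leaves at $r$, it is obtained from a graph by replacing every edge with a path of length $\ell$ or $2\ell$. Hence it is bipartite and has no cycles of length less than~$\ell$.

\subpt\label{sp:symm} (Symmetries of the frame.)
Each $h\in\mathfrak A_n$ defines an automorphism of $X$. It fixes $r$ and the leaves at $r$, sends $t(i,a)$ to $t(h(i),a)$, and carries the spine and legs of $g$ to those of~$hg$.

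\pt (Filling the frame.)
Given anchored $k$-graphs $E_1,\ldots,E_n$, take their disjoint union with $X$ and identify the vertex labelled $a$ in $E_i$ with $t(i,a)$, for all $i$ and~$a$. This gives a connected graph $X[E_1,\ldots,E_n]$, rooted at~$r$. By \ref{sp:symm}, an even permutation of the $E_i$ does not change it up to rooted isomorphism. Put
\begin{equation}
G^+:=X[F_1,F_2,F_3,\ldots,F_n],\qquad G^-:=X[F_2,F_1,F_3,\ldots,F_n].
\end{equation}
These graphs have the same number of vertices. We are going to check that they are $f$-twins.

\subpt (Equality of rows.)
Fix a rooted graph $H$ and write
\[
\Phi(E_1,\ldots,E_n):=f\bigl(X[E_1,\ldots,E_n]\,H\bigr).
\]
If $E_1,\ldots,E_{n-1}$ are fixed, the graph on the right has the form $E_nH'$. Here $H'$ is a $k$-graph independent of $E_n$, whose labelled vertices are $t(n,1),\ldots,t(n,k)$. So \eqref{eq:rel} gives
\begin{align*}
f(G^+H)&=\sum_{i<n}c_i\,\Phi(F_1,F_2,\ldots,F_{n-1},F_i),\\
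f(G^-H)&=\sum_{i<n}c_i\,\Phi(F_2,F_1,\ldots,F_{n-1},F_i).
\end{align*}
Compare the $i$-th terms. The second tuple is obtained from the first by the transposition $(1\,2)$ of places. The first tuple is fixed by the transposition $(i\,n)$. Applying $(i\,n)$ and then $(1\,2)$, we see that the two tuples differ by an even permutation. Hence the terms are equal, and $f(G^+H)=f(G^-H)$.

\subpt\label{sp:root} (Recognition of the root.)
In $G^+$ and in $G^-$ the root is the only vertex adjacent to at least $N$ leaves. Indeed, a vertex of $F_i$ has fewer than $N$ neighbours in $F_i$, and its other neighbours, if any, are inner vertices of legs. Any remaining vertex other than $r$ is adjacent to at most one leaf.

\subpt (Recognition of the frame.)
Suppose that $\theta:G^+\to G^-$ is an isomorphism of unrooted graphs. It fixes $r$ by \ref{sp:root}. Since the edges at $r$ which do not end in leaves are the first edges of spines, $\theta$ sends the first edge of the spine of any $g$ to the first edge of the spine of some~$g'$.

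Follow these two spines away from $r$. At a vertex of degree two the continuation is forced. At a vertex where a leg begins there are two ways to continue, and $\theta$ cannot exchange them. For after $\ell$ steps along the leg one reaches a vertex of degree two, while after $\ell$ steps along the spine one reaches a vertex of degree three or one. Thus $\theta$ carries the spine of $g$ to that of $g'$, and the $s$-th leg of $g$ to the $s$-th leg of $g'$ for each~$s$.

It follows that $\theta$ maps the subgraph $X$ into itself, hence onto itself. Taking the identity permutation for $g$, we also find $h\in\mathfrak A_n$ such that
\begin{equation}\label{eq:term}
\theta\bigl(t(j,a)\bigr)=t(h(j),a)\quad\text{for all $j$ and $a$.}
\end{equation}

\subpt ($G^+$ and $G^-$ are not isomorphic.)
Remove from both graphs the edges of $X$ and the non-terminal vertices of~$X$. What remains is the disjoint union of the inserted $k$-graphs. Since they are anchored, the one inserted at place $j$ is the union of the components meeting $\{t(j,1),\ldots,t(j,k)\}$. By \eqref{eq:term}, $\theta$ restricts to a label-preserving isomorphism from the $k$-graph at place $j$ of $G^+$ to the $k$-graph at place $h(j)$ of~$G^-$. The $F_i$ being pairwise non-isomorphic, this forces $h=(1\,2)$. This is impossible, because $h$ is even.

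So $G^+$ and $G^-$ are twins. No hypothesis on $f$ other than \eqref{eq:rel} has been used, and we have obtained the following.

\begin{Th}\label{th:twins}
Let $f$ be a graph parameter with values in any field. If the rows of $M_k(f)$ are linearly dependent for some $k\geq1$, then $f$ admits twins. Consequently, the rows of $M_1(f)$ are pairwise distinct if and only if the rows of every $M_k(f)$ are linearly independent.
\end{Th}

\section{Incompleteness of graph polynomials}

\zeropt
The matrix $M_1(f)$ has infinitely many rows, so Theorem~\ref{th:twins} applies whenever its rank is finite. Before stating the conclusion, we examine what the resulting graphs can look like and how common they are. The twins used below are always those constructed in Section~3.

\pt\label{p:girth} (Large girth.)
Suppose that $k=1$ and that the $F_i$ in \eqref{eq:rel} are trees. Then every cycle of $G^\pm$ lies in the frame. Hence $G^+$ and $G^-$ are bipartite and have girth at least $\ell$, which can be chosen as large as we please. If $M_1(f)$ has finite rank, such a relation exists already between paths rooted at an end.

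\pt\label{p:many} (Large families.)
Take a path with vertices $v_1,\ldots,v_L$, and identify each $v_i$ with the root of a new copy of $G^+$ or of~$G^-$. Changing one copy at a time, we see that $f$ takes the same value on all $2^L$ graphs obtained in this way.

As in \ref{sp:root}, the $v_i$ are the only vertices adjacent to at least $N$ leaves. So an isomorphism between two of these graphs preserves or reverses the path, and carries the attached copies to each other. Thus we have at least $2^{L-1}$ pairwise non-isomorphic graphs, and their number of vertices is proportional to~$L$.

\pt\label{p:almost} (Almost all graphs with an excluded minor.)
Call a set $A$ of vertices of a graph {\em pendant\/} if it induces a connected subgraph and exactly one edge leaves it. We root this subgraph at the end of that edge, and speak of a {\em pendant copy\/} of the resulting rooted graph.

We need the following known fact. Let $t\geq3$, and let $T$ be a connected rooted graph without a $K_t$ minor. Then the proportion of graphs containing a pendant copy of $T$, among all graphs on $\{1,\ldots,m\}$ without a $K_t$ minor, tends to $1$ as $m\to\infty$. This is the appearance theorem for small addable classes \cite{MSW}, the class in question being small by \cite{NSTW}. It was applied in a similar way to particular polynomials in \cite{MR}.

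Let $w$ be the number of vertices of $G^\pm$, and let $t>w$. For $T$ take $G^+$ with a path of length $2w$ attached to its root, rooted at the far end of this path. We find that almost every graph $G$ without a $K_t$ minor has a pendant copy $A$ of $G^+$ in a component with more than $2w$ vertices. Replace this copy by $G^-$, and call the result $G'$. Then $f(G')=f(G)$. Each block of $G'$ is a block of $G$ or has at most $w$ vertices, so $G'$ has no $K_t$ minor either.

\subpt ($G'$ is not isomorphic to $G$.)
Let $B\neq A$ be a pendant set of size $w$ in the same component as $A$, in $G$ or in~$G'$. Two sides of bridges in a connected graph are nested, or disjoint, or cover the graph. Because of their sizes, $A$ and $B$ must be disjoint. The edge leaving $B$ does not end in $A$, since otherwise $A\cup B$ would be the whole component. So the replacement neither creates nor changes any such $B$, and it does not affect other components. Therefore $G'$ has exactly one pendant copy of $G^+$ fewer than~$G$.

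\pt\label{p:conn} (Large connectivity.)
Suppose that $M_{c+1}(f)$ has finite rank. Denote by $G\vee K_c$ the graph obtained by adding $c$ vertices adjacent to each other and to all vertices of $G$, and put $f_c(G):=f(G\vee K_c)$. For rooted graphs $F$ and $H$, label the added vertices by $2,\ldots,c+1$. Then $(FH)\vee K_c$ is the product of the $(c+1)$-graphs $F\vee K_c$ and $H\vee K_c$, where we may first delete the edges between labelled vertices from the second factor. Hence $M_1(f_c)$ has finite rank, and $f_c$ admits twins $G^\pm$.

The graphs $G^\pm\vee K_c$ are $(c+1)$-connected and have the same value of~$f$. They are not isomorphic, since their complements are those of $G^\pm$ with $c$ isolated vertices added.

Let us put these observations together.

\begin{Th}\label{th:main}
Let $f$ be a graph parameter such that $M_1(f)$ has finite rank. Then $f$ is not complete. Moreover:
\begin{enumerate}
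\item[a)] There are non-isomorphic connected bipartite graphs of arbitrarily large girth with the same value of~$f$.
\item[b)] For some $\gamma>1$ and infinitely many $m$ there are at least $\gamma^m$ pairwise non-isomorphic connected graphs on $m$ vertices with the same value of~$f$.
\item[c)] For every sufficiently large $t$, almost every labelled graph without a $K_t$ minor shares its value of $f$ with a non-isomorphic graph without a $K_t$ minor.
\item[d)] If $f$ has finite connection rank, then there are non-isomorphic graphs of arbitrarily large connectivity with the same value of~$f$.
\end{enumerate}
In particular, no graph polynomial definable in monadic second order logic is complete, nor is any finite family of such polynomials, nor is $Z_q$ for any~$q$.
\end{Th}

The last assertion follows from \ref{p:spin}, \ref{p:msol} and~\ref{p:several}.

\pt (Other examples.)
The proofs of b) and c) used only the twins of Section~3, and that of a) used only a relation between rooted trees. So a)--c) also hold for the generic vertex model with any fixed number of states, by \ref{p:vertex}, and for $X_1$, by \ref{sp:lower}. (Graphs of large girth with equal Tutte symmetric functions were constructed by a different method in \cite{ACSZ}.) Assertions b) and c) hold for every $X_p$; in particular, no single Kneser chromatic function is complete.

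\section{Small examples for spin models}

\zeropt
Applied to $Z_q$, the construction of Section~3 uses a frame with $(q+1)!/2$ spines. For spin models much smaller graphs suffice, since two of any $q+1$ vertices must receive the same state. We shall compare these vertices in pairs, and link the comparisons by a chain of the parity gadgets of \cite{CFI}.

\pt (Construction of graphs $G_\omega$.)
Let $q\geq2$ and $m:=\binom{q+1}2$. List all pairs $0\leq i<j\leq q$ as $(i_1,j_1),\ldots,(i_m,j_m)$. The letters $u$ and $v$ will denote elements of $\mathbb Z/2$. Take the following vertices:
\begin{enumerate}
\item[1)] {\em hubs\/} $h_0,\ldots,h_q$;
\item[2)] $a(l,u)$ for $1\leq l\leq m$;
\item[3)] $b(l,u)$ for $0<l<m$, together with $b(0,0)$ and $b(m,0)$;
\item[4)] $c(l,u,v)$ for $1\leq l\leq m$, whenever $b(l-1,u)$ and $b(l,v)$ exist.
\end{enumerate}
Join $c(l,u,v)$ to $b(l-1,u)$, to $b(l,v)$ and to $a(l,u+v)$. Given $\omega\in(\mathbb Z/2)^m$, join $a(l,\omega_l)$ to $h_{i_l}$ and $a(l,\omega_l+1)$ to $h_{j_l}$ for each~$l$. Finally, attach one leaf to each $a(l,u)$, two leaves to each $b(l,u)$ with $0<l<m$, three to $b(0,0)$, four to $b(m,0)$, and $i+5$ to~$h_i$. Denote the resulting connected graph by $G_\omega$.

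It has $(q+1)+2m+2m+(4m-4)$ vertices of types 1)--4), all of degree at least two, and $7m+5q+8$ leaves. This makes $15m+6q+5$ vertices in all.

\subpt\label{sp:even} (Even changes of $\omega$.)
Let $\sum\omega_l=\sum\omega'_l$. Put $\beta_l:=\sum_{s\leq l}(\omega_s+\omega'_s)$, so that $\beta_0=\beta_m=0$. The rules
\begin{gather*}
a(l,u)\mapsto a(l,u+\beta_{l-1}+\beta_l),\qquad b(l,u)\mapsto b(l,u+\beta_l),\\
c(l,u,v)\mapsto c(l,u+\beta_{l-1},v+\beta_l),
\end{gather*}
extended to the leaves, define an isomorphism $G_\omega\to G_{\omega'}$ which fixes every hub.

\subpt (Odd changes of $\omega$.)
The number of adjacent leaves determines the type of each vertex of degree at least two. It also singles out $b(0,0)$, $b(m,0)$ and each of the hubs. So the following property is invariant under isomorphisms between our graphs: there is a path of length $2m$ from $b(0,0)$ to $b(m,0)$, using only vertices of types 3) and~4), whose $l$-th vertex of type~4) has a common neighbour with $h_{i_l}$ for every~$l$.

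A path of length $2m$ between these ends, using only such vertices, passes through $b(0,u_0),b(1,u_1),\ldots,b(m,u_m)$ with $u_0=u_m=0$. The condition on common neighbours says that $u_{l-1}+u_l=\omega_l$ for all~$l$. This system is solvable if and only if $\sum\omega_l=0$. Hence $G_\omega$ and $G_{\omega'}$ are not isomorphic when $\sum\omega_l\neq\sum\omega'_l$.

\subpt (Equality of partition functions.)
Fix an assignment $\sigma$ of states to the hubs, and let $Z^\sigma(\omega)$ be the part of the sum $Z_q(G_\omega)$ taken over all $\varphi$ extending~$\sigma$. By \ref{sp:even} it depends only on $\sum\omega_l$.

There are $q+1$ hubs and $q$ states, so $\sigma(h_{i_l})=\sigma(h_{j_l})$ for some~$l$. Changing $\omega_l$ only exchanges the hubs to which $a(l,0)$ and $a(l,1)$ are joined. As these hubs are in the same state, the weight of each $\varphi$ extending $\sigma$ remains the same. So $Z^\sigma(\omega)$ does not depend on $\sum\omega_l$ either. Summing over $\sigma$, we arrive at our last result.

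\begin{Th}
For every $q\geq2$ there are two non-isomorphic connected graphs on $15\binom{q+1}2+6q+5$ vertices which have the same partition function in every spin model with at most $q$ states.
\end{Th}

\pt (Remaining questions.)
Let $q(n)$ be the least $q$ such that $Z_q$ separates all graphs with at most $n$ vertices. The theorem just proved and \ref{p:spin} give
\[
\bigl(\sqrt{2/15}-o(1)\bigr)\sqrt n\leq q(n)\leq n,
\]
and we do not know the true order of growth. Furthermore, the vertex degrees and the excluded minors in our examples depend on the parameter. The present method therefore does not decide whether a parameter of finite connection rank can separate all planar graphs, or all cubic graphs.

\end{document}
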